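\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Poi}{\mathtt{Poi}}
\newcommand{\opt}{\mathrm{OPT}}

\title{Online Graph Balancing via a Peeling Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Online graph balancing} asks us to orient a stream of edges, one at a time, while keeping every in-degree small. Bansal, Prabhu, Singla and Sundaram recently obtained the optimal competitive ratio of $O(\log\log n)$ when the edges are independent uniform samples from a known $n$-vertex base graph. Their proof introduces a parameter called log-skewness, decomposes the base graph with it, and counts witness trees labeled by the pieces of the decomposition.

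\medskip

We give a short, self-contained proof of their theorem that needs none of these steps. Its main ingredient is an ordering of the vertices, obtained by repeatedly removing a vertex that is no worse than twice the average in two respects. The ordering gives each edge a threshold. An arriving edge goes to its earlier endpoint if that endpoint is below the threshold, and is placed greedily otherwise. One argument covers every number of arrivals and every edge distribution, uniform or not.
\end{abstract}

\section{Introduction}

An instance of \emph{online graph balancing} is a sequence of edges on $n$ vertices. Each edge has to be assigned to one of its endpoints before the next is seen, and the cost is the largest number of edges that any vertex receives. The \emph{Greedy} algorithm picks the endpoint that has received fewer edges so far. On worst-case sequences it is $O(\log n)$-competitive, and no algorithm does asymptotically better~\cite{ANR92}. The picture changes when the edges are drawn independently from a known \emph{base graph}.

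\medskip
\textbf{Power of Two Choices.}
For $n$ samples from $K_n$, the expected offline optimum is constant. Azar, Broder, Karlin and Upfal~\cite{ABKU94} proved that Greedy reaches load $\Theta(\log\log n)$, and that this is optimal among online algorithms. Kenthapadi and Panigrahy~\cite{KP06} carried the analysis of Greedy over to regular base graphs.

\medskip
\textbf{General Graphs.}
Bansal, Prabhu, Singla and Sundaram~\cite{BPSS26} showed that Greedy can lose a nearly logarithmic factor on irregular base graphs, and that another algorithm is $O(\log\log n)$-competitive on all of them. To our knowledge, theirs is the only previous proof of this bound. It first makes the base graph bipartite and lower bounds the optimum by its \emph{log-skewness}. It then uses Hall's theorem to split the graph into $O(\log\log n)$ \emph{skew-biregular} pieces, and counts left-heavy witness trees according to the pieces that their edges come from. This settles the case of $n$ arrivals, and other input lengths are treated in four further cases.

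\subsection{Our Results and High-Level Overview}

We give a simpler proof of the main theorem of~\cite{BPSS26}. Their statement is the case of the following in which $\mu$ is uniform on the edges of a base graph.

\begin{theorem}\label{thm:main}
Let $\mu$ be any distribution over edges on $n$ vertices. There is a deterministic online algorithm, depending only on $\mu$, that is $O(\log\log n)$-competitive on $T$ i.i.d.\ arrivals from $\mu$ for every $T\ge1$.
\end{theorem}

When $T$ is known, the guarantee also survives an adversary who sees the whole sample and chooses its order (Theorem~\ref{thm:known}).

We keep the overall plan of~\cite{BPSS26}. Each edge is first offered to a designated endpoint, its \emph{owner}, which accepts edges up to a threshold. The refused edges form components of polylogarithmic size, on which Greedy loses only $O(\log\log n)$. What changes is how the thresholds are found and analyzed. Let $k$ be a constant multiple of the expected optimum. There are three steps.

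\smallskip
\textbf{(1) A Peeling Order.}
For any vertex set $B$, only $O(|B|)$ vertices outside $B$ are expected to have $k$ sampled edges into $B$, since otherwise the sample would be too dense. This is the obstruction that log-skewness measures, but we use it as it stands. By averaging, it lets us remove the vertices one at a time. An edge $uv$ is owned by the endpoint $u$ that is removed first. Its \emph{weight} $w_{uv}$ is essentially the probability that $u$ has $k$ sampled edges going to $v$ or beyond. The order ensures that the expected total weight of the sampled edges at \emph{every} vertex is $O(k)$.

\smallskip
\textbf{(2) Sliding Thresholds.}
The threshold of an edge of weight $w$ is a common base value plus $4k\log\log(1/w)$. If the edge is refused, its owner has already accepted $4k$ edges of weight below $\sqrt w$, and this has probability at most $w^2$. One counter per vertex suffices, and the edges are never split into classes.

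\smallskip
\textbf{(3) Independent Stars.}
The first two steps make the expected number of refused edges at each vertex a small multiple of $1/\log n$. With a Poisson number of arrivals, the refused edges of different owners lie in independent stars. A standard count of trees then bounds the components.

\medskip
\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and introduces the Poisson sample. Section~\ref{sec:order} builds the order and the weights, and Section~\ref{sec:algo} gives the algorithm and its analysis. Two textbook facts are proved in Appendix~\ref{sec:facts}, so the argument relies on no result from~\cite{BPSS26}.

\subsection{Further Related Work}

\emph{Peeling.}
Our order is a variant of the smallest-last order of Matula and Beck~\cite{MB83}, which Charikar~\cite{Cha00} used for the densest subgraph problem. Peeling rules that also account for a vertex's effect on its neighbors appear in~\cite{VBK21,CQT22}.

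\emph{Thresholds and shattering.}
Admitting a request only below an occupancy level that depends on its type is known as trunk reservation in loss networks~\cite{Kel91}. The doubly exponential scale of our thresholds corresponds to the scales of the decomposition in~\cite{BPSS26}. Bounding the components of a random residual instance by counting trees goes back to Beck~\cite{Bec91} and Alon~\cite{Alo91}. Small components were used for two-choice hashing in~\cite{KLM92} and for online scheduling in~\cite{LLMV20}.

\emph{Other objectives.}
Recent work on graphical allocation also studies the gap between the largest and smallest loads~\cite{Oke26}, and convex and concave functions of the loads~\cite{HLL26}.

\section{Preliminaries and Poissonization}\label{sec:prelim}

Logarithms are to base $2$. We take $n\ge4$, adding isolated vertices if necessary, so that $\log\log n\ge1$. Parallel edges are always counted with multiplicity.

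\subsection{Problem Definition}

\begin{definition}[Graph Balancing]
The algorithm knows a set $V$ of $n$ vertices and a distribution $\mu$ on pairs of distinct vertices. It receives independent samples $e_1,\dots,e_T$ from $\mu$, and assigns each to an endpoint, immediately and permanently. The \emph{load} of a vertex is the number of edges assigned to it.
\end{definition}

Let $G'$ be the multigraph formed by $e_1,\dots,e_T$. For a multigraph $F$, let $M^*(F)$ be the least maximum load over all assignments of its edges, and put $\opt(T):=\E[M^*(G')]$. An algorithm is \emph{$\alpha$-competitive} if its expected maximum load is at most $\alpha\cdot\opt(T)$. Until Section~\ref{sec:unknown}, we assume that $T$ is known and write $\opt$ for $\opt(T)$.

\subsection{Simple Bounds on the Optimum and on Greedy}

The function $M^*$ is monotone, and it is subadditive under unions of multigraphs. Moreover,
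\begin{equation}\label{eq:density}
\text{every }S\subseteq V\text{ spans at most }M^*(F)\,|S|\text{ edges of }F,
\end{equation}
because these edges must be assigned within $S$. In particular, $\opt\ge\max\{1,T/n\}$.

\begin{fact}[\cite{ANR92}]\label{fact:greedy}
On a multigraph $F$ with $s$ vertices, in any edge order and with any tie-breaking, Greedy has maximum load at most $2M^*(F)(1+\log s)$.
\end{fact}

\subsection{The Poisson Sample}

Extend the input to an infinite i.i.d.\ sequence, and let $N\sim\Poi(2T)$ be independent of it. Let $X$ be the multigraph formed by $e_1,\dots,e_N$. The multiplicities $X_{uv}$ of the pairs $uv$ are independent Poisson variables with means $p_{uv}:=2T\mu(uv)$. We set $p_{vv}:=0$.

\begin{claim}\label{clm:poisson}
We have $\Pr[N\ge T]\ge1/2$ and $\E[M^*(X)]\le3\,\opt$.
\end{claim}
\begin{proof}
Chebyshev's inequality gives $\Pr[N\le T-1]\le2T/(T+1)^2\le1/2$. Given $N$, cover $X$ by $\lceil N/T\rceil$ blocks of $T$ samples. Subadditivity gives $\E[M^*(X)]\le\E\lceil N/T\rceil\cdot\opt\le3\,\opt$.
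\end{proof}

\begin{fact}\label{fact:poisson}
Let $Y\sim\Poi(\lambda)$, let $m\ge1$ be an integer, and let $f\ge0$ be a function on the integers. Then
\begin{enumerate}[label=(\roman*)]
\item $\Pr[Y\ge m]\le2^{2\lambda-m}$;
\item $\Pr[Y\ge4m]\le\Pr[Y\ge m]^4$;
\item $\E[Yf(Y-1)]=\lambda\,\E[f(Y)]$.
\end{enumerate}
\end{fact}

\section{The Peeling Order and Edge Weights}\label{sec:order}

Set $k:=\lceil24\,\opt\rceil$, so that $\E[M^*(X)]\le k/8$ by Claim~\ref{clm:poisson}. For a vertex $u$ and a set $B\subseteq V$, let $X(u,B)$ be the number of edges of $X$ that join $u$ to a vertex of $B$. This is a Poisson variable, and we write
\[
p(u,B):=\E[X(u,B)]=\sum_{v\in B}p_{uv},\qquad q(u,B):=\Pr[X(u,B)\ge k].
\]

\subsection{Two Consequences of a Small Optimum}

\begin{lemma}\label{lem:sparse}
Every nonempty $B\subseteq V$ satisfies
\[
\sum_{v\in B}p(v,B)\le\frac{k|B|}{4}\qquad\text{and}\qquad\sum_{u\notin B}q(u,B)\le4|B|.
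\]
\end{lemma}
\begin{proof}
The first sum is twice the expected number of edges of $X$ inside $B$. By~\eqref{eq:density}, it is at most $2\,\E[M^*(X)]\,|B|\le k|B|/4$.

The second sum is the mean $z$ of the number $Z$ of vertices $u\notin B$ with $X(u,B)\ge k$. These events involve disjoint sets of pairs, so they are independent and $\mathrm{Var}(Z)\le z$. Suppose that $z>4|B|$. By Chebyshev's inequality,
\[
\Pr[Z<|B|]\le\frac{z}{(3z/4)^2}=\frac{16}{9z}<\frac12 .
\]
When $Z\ge|B|$, take $|B|$ of the counted vertices together with $B$. These $2|B|$ vertices span at least $k|B|$ edges, so $M^*(X)\ge k/2$. Hence $\E[M^*(X)]>k/4$, a contradiction.
\end{proof}

\subsection{Ordering the Vertices}

Given a linear order $\prec$ on $V$, let $B_v$ consist of $v$ and all later vertices.

\begin{lemma}[Peeling Order]\label{lem:order}
There is a linear order $\prec$ on $V$ in which every vertex $v$ satisfies
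\[
\text{\rm(a)}\quad p(v,B_v)\le k/2,\qquad\qquad\text{\rm(b)}\quad\sum_{u\prec v}p_{uv}\,q(u,B_v)\le4k.
\]
\end{lemma}
\begin{proof}
We choose the vertices from first to last. Let $B\ne\emptyset$ be the set of those not yet chosen. Each $u\notin B$ already satisfies (a), so $p(u,B)\le p(u,B_u)\le k/2$. By Lemma~\ref{lem:sparse},
\[
\sum_{v\in B}p(v,B)\le\frac k4\,|B|
\qquad\text{and}\qquad
\sum_{v\in B}\sum_{u\notin B}p_{uv}\,q(u,B)=\sum_{u\notin B}p(u,B)\,q(u,B)\le2k\,|B|.
\]
Thus fewer than half of the vertices $v\in B$ have $p(v,B)>k/2$, and fewer than half have $\sum_{u\notin B}p_{uv}\,q(u,B)>4k$. Choose next a vertex $v\in B$ of neither kind. Then $B_v=B$, and (a) and (b) hold.
\end{proof}

\subsection{From the Order to Weights}

Fix such an order. For $u\prec v$, we say that $u$ \emph{owns} the pair $uv$ and all of its copies, and we give them the \emph{weight}
\[
w_{uv}=w_{vu}:=\max\{q(u,B_v),\,1/n\}.
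\]
The number of edges of $X$ owned by $u$ is $X(u,B_u)$. By (a) and Fact~\ref{fact:poisson}(i),
\begin{equation}\label{eq:tail}
\Pr[u\text{ owns at least }m\text{ edges of }X]\le2^{k-m}\qquad\text{for every integer }m\ge1.
\end{equation}

\begin{lemma}\label{lem:weights}
The weights have the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every weight lies in $[1/n,1/2]$.
\item Every vertex $v$ has $\sum_{u\ne v}p_{uv}w_{uv}\le5k$.
\item For every vertex $u$ and every $\delta>0$, the probability that $u$ owns at least $4k$ edges of $X$ of weight less than $\delta$ is at most $\delta^4$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\prec v$, property (a) gives $p_{uv}\le p(u,B_v)\le k/2$. Markov's inequality then gives $q(u,B_v)\le1/2$, which proves (i).

In (ii), the vertices $u\prec v$ contribute at most $4k+\sum_{u\prec v}p_{uv}/n\le4k+k/2$, by (b). The vertices $u\succ v$ contribute at most $p(v,B_v)\le k/2$, by (a).

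For (iii), let $v$ be the earliest vertex with $u\prec v$ and $w_{uv}<\delta$. (If there is none, the probability is zero.) All the edges in question join $u$ to $B_v$. By Fact~\ref{fact:poisson}(ii), $\Pr[X(u,B_v)\ge4k]\le q(u,B_v)^4\le\delta^4$.
\end{proof}

\section{Sliding Threshold Algorithm and Analysis}\label{sec:algo}

\subsection{Algorithm for Known \texorpdfstring{$T$}{T}}

Set
\[
L:=\lceil4\log n\rceil,\qquad \varepsilon:=\frac1{40kL},\qquad K:=4k+2\lceil\log(1/\varepsilon)\rceil=O(k+\log\log n).
\]

\begin{algorithm}[H]
\caption{Sliding Thresholds}\label{alg:main}
\smallskip
Give each pair $uv$ the threshold
\begin{equation}\label{eq:threshold}
\theta_{uv}:=K+4k\log\log(1/w_{uv}),
\end{equation}
and each vertex $u$ a counter $c(u)$, initially $0$. When an edge $uv$ with owner $u$ arrives:
\begin{enumerate}
\item \emph{Accept.} If $c(u)<\theta_{uv}$, assign the edge to $u$ and increase $c(u)$ by one.
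\item \emph{Refuse.} Otherwise, pass the edge to a single run of Greedy that sees and counts only refused edges.
\end{enumerate}
\end{algorithm}

By Lemma~\ref{lem:weights}(i), every threshold lies between $K$ and $K+4k\log\log n$.

\subsection{Analysis}

\begin{theorem}\label{thm:known}
On $T$ i.i.d.\ samples from $\mu$, Algorithm~\ref{alg:main} has expected maximum load $O(\log\log n)\cdot\opt$. This holds even if an adversary sees the samples and chooses their order.
\end{theorem}

The theorem follows quickly from a bound on the components of the refused edges.

\begin{lemma}\label{lem:components}
With probability at least $1-4/n$ over $G'$, in every arrival order, each connected component of the refused edges has at most $L^2$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
No vertex accepts more than $K+4k\log\log n+1$ edges. Greedy acts separately on each component of the refused edges. So on the event of Lemma~\ref{lem:components}, it adds at most $2M^*(G')(1+2\log L)$ to any load, by Fact~\ref{fact:greedy}. Outside that event it adds at most $T$. The expected maximum load is therefore at most
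\[
K+4k\log\log n+1+2\,\opt\cdot(1+2\log L)+4T/n .
\]
This is $O(\log\log n)\cdot\opt$, since $k=O(\opt)$ and $\opt\ge\max\{1,T/n\}$.
\end{proof}

It remains to prove Lemma~\ref{lem:components}. We first show that few edges at any vertex can be refused, and then that these edges do not link up.

\subsubsection{Bounding the Probability of a Refusal}

For $u\prec v$, say that a multigraph $F$ \emph{blocks} the pair $uv$ if
\begin{enumerate}[label=(\roman*)]
\item $u$ owns at least $K$ edges of $F$, and
\item $u$ owns at least $4k$ edges of $F$ of weight less than $\sqrt{w_{uv}}$.
\end{enumerate}
Let $R(F)$ consist of the edges $e$ of $F$ that are blocked by $F-e$, where only that one copy of $e$ is removed. The definition does not involve an arrival order, and $F\subseteq F'$ implies $R(F)\subseteq R(F')$.

\begin{claim}\label{clm:refused}
In every arrival order, all refused edges belong to $R(G')$.
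\end{claim}
\begin{proof}
Suppose that $u$ refuses $uv$ when its counter equals $c$. Then $u$ has accepted $c\ge\theta_{uv}\ge K\ge4k$ other edges, which gives (i). Let $ux$ be one of the last $4k$ of them. The counter was at least $c-4k$ when $ux$ was accepted, so $\theta_{ux}>c-4k\ge\theta_{uv}-4k$. By~\eqref{eq:threshold}, this says that $\log(1/w_{ux})>\frac12\log(1/w_{uv})$. Hence $w_{ux}<\sqrt{w_{uv}}$, which gives (ii).
\end{proof}

\begin{claim}\label{clm:degree}
Every vertex has expected degree at most $1/(8L)$ in $R(X)$.
\end{claim}
\begin{proof}
Fix $u\prec v$ and take $F=X$. Condition (i) has probability at most $2^{k-K}\le\varepsilon^2$, by~\eqref{eq:tail}. Condition (ii) has probability at most $w_{uv}^2$, by Lemma~\ref{lem:weights}(iii). Thus
\[
\Pr[X\text{ blocks }uv]\le\min\{\varepsilon^2,w_{uv}^2\}\le\varepsilon w_{uv}.
\]
Apply Fact~\ref{fact:poisson}(iii) to $X_{uv}$, conditionally on all other multiplicities. The expected number of copies of $uv$ in $R(X)$ is
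\[
\E\big[X_{uv}\cdot\mathbf 1\{X-uv\text{ blocks }uv\}\big]=p_{uv}\Pr[X\text{ blocks }uv]\le\varepsilon\,p_{uv}w_{uv}.
\]
By Lemma~\ref{lem:weights}(ii), the sum over all pairs at a vertex is at most $5k\varepsilon=1/(8L)$.
\end{proof}

\subsubsection{Bounding the Components}

\begin{proof}[Proof of Lemma~\ref{lem:components}]
Call a multigraph $F$ \emph{bad} if $R(F)$ has a component with more than $L^2$ vertices. By Claim~\ref{clm:refused}, it suffices to show that $\Pr[G'\text{ is bad}]\le4/n$. If $G'$ is bad and $N\ge T$, then $X\supseteq G'$ is bad too. The event $N\ge T$ is independent of $G'$ and has probability at least $1/2$. So it suffices to show that $\Pr[X\text{ is bad}]\le2/n$.

\textbf{The stars are small.}
Let $R_u$ be the star formed by the edges of $R(X)$ that $u$ owns. It depends only on the multiplicities of the pairs owned by $u$, so the stars are independent. If $R_u$ has at least $L$ edges, then $u$ owns at least $m:=\max\{K,L\}$ edges of $X$. As $k\le m/2$, the bound~\eqref{eq:tail} shows that this has probability at most $2^{-m/2}\le2^{-L/2}\le n^{-2}$. Hence, with probability at least $1-1/n$, every star has fewer than $L$ edges.

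Let $S_u$ be the set of endpoints of the edges of $R_u$ if there are fewer than $L$ such edges, and let $S_u=\emptyset$ otherwise. These sets are independent, and Claim~\ref{clm:degree} gives
\begin{equation}\label{eq:sets}
|S_u|\le L\quad\text{for all }u,\qquad\qquad\sum_{u}\Pr[v\in S_u]\le\frac1{8L}\quad\text{for all }v.
\end{equation}

\textbf{Few stars link up.}
Let $H$ be the graph on $V$ in which $u\ne u'$ are adjacent when $S_u\cap S_{u'}\ne\emptyset$. Suppose that every star has fewer than $L$ edges and that $X$ is bad. Then some component of $R(X)$ is a union of more than $L$ nonempty stars. Their owners form a connected subgraph of $H$, so $H$ contains a tree with exactly $L$ edges. We show that $H$ contains such a tree with probability at most $1/n$.

There are at most $4^L$ rooted ordered trees with $L$ edges, since a depth-first traversal encodes each in $2L$ bits. Fix one, and number its nodes $0,\dots,L$ so that each node $j\ge1$ has a parent $\pi(j)<j$. Let $a_j$ be the expected number of sequences of distinct vertices $u_0,\dots,u_j$ in which $S_{u_i}$ meets $S_{u_{\pi(i)}}$ for all $1\le i\le j$. Then $a_0=n$. Fix $u_0,\dots,u_{j-1}$ and condition on their sets. By independence and~\eqref{eq:sets}, the expected number of valid choices of $u_j$ is at most
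\[
\sum_{v\in S_{u_{\pi(j)}}}\ \sum_u\Pr[v\in S_u]\le\frac18 .
\]
Therefore $a_j\le a_{j-1}/8$, and $a_L\le n8^{-L}$. A union bound over the trees gives probability at most $4^L\cdot n8^{-L}=n2^{-L}\le1/n$. Adding the two failure probabilities, $\Pr[X\text{ is bad}]\le2/n$.
\end{proof}

\subsection{Unknown Number of Arrivals}\label{sec:unknown}

We finish with the usual doubling argument, applied to the optimum.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\opt(T)$ is nondecreasing and unbounded, and $\opt(1)=1$. For $j\ge0$, let $T_j$ be the largest $T$ with $\opt(T)\le2^j$. In phase $j=0,1,\dots$, run a fresh copy of Algorithm~\ref{alg:main}, set up for $T_j$ arrivals, on the next $T_j$ edges.

Given $T$, let $J\ge0$ be least with $\opt(T)\le2^J$. Then $T\le T_J$, so the input ends no later than phase $J$. Completing the last phase with further samples can only increase the loads. By Theorem~\ref{thm:known}, the expected maximum load is at most $O(\log\log n)\sum_{j\le J}2^j$, and $\sum_{j\le J}2^j\le4\,\opt(T)$.
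\end{proof}

\section{Conclusion and Future Directions}

The $O(\log\log n)$ bound of~\cite{BPSS26} follows from one peeling order and one threshold formula. For known $T$, the algorithm does not even need the value of $\opt$. Lemma~\ref{lem:order} holds for every integer $k\ge24\,\opt$, and the later analysis uses only (a), (b) and $k=O(\opt)$. One can therefore try $k=1,2,4,\dots$ until the peeling runs to completion. Each attempt takes $O(n^3)$ arithmetic operations and evaluations of Poisson tails. We have not tried to match the almost-linear running time of the decomposition in~\cite{BPSS26}.

The proof does not resolve the two questions raised in~\cite{BPSS26}, but it suggests a starting point for each.

\begin{itemize}
\item \textbf{Direction 1: More than two choices.} In Lemma~\ref{lem:sparse}, an edge from $u$ into $B$ has nowhere to go but $u$ or $B$. Is there a comparable order for hyperedges, or for jobs on unrelated machines?
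\item \textbf{Direction 2: Unknown distributions.} For known $T$, the algorithm uses $\mu$ only to find $k$, the order and the weights. How many samples are needed to learn adequate substitutes?
\end{itemize}

\begin{small}
\begin{thebibliography}{LLMV20}

\bibitem[ABKU94]{ABKU94}
Y.~Azar, A.~Broder, A.~Karlin, and E.~Upfal.
Balanced allocations.
In \emph{STOC}, pages 593--602, 1994.

\bibitem[Alo91]{Alo91}
N.~Alon.
A parallel algorithmic version of the local lemma.
\emph{Random Structures \& Algorithms}, 2(4):367--378, 1991.

\bibitem[ANR92]{ANR92}
Y.~Azar, J.~Naor, and R.~Rom.
The competitiveness of on-line assignments.
In \emph{SODA}, pages 203--210, 1992.

\bibitem[Bec91]{Bec91}
J.~Beck.
An algorithmic approach to the Lov\'asz local lemma.~I.
\emph{Random Structures \& Algorithms}, 2(4):343--365, 1991.

\bibitem[BPSS26]{BPSS26}
N.~Bansal, M.~Prabhu, S.~Singla, and S.~M. Sundaram.
Online graph balancing and the power of two choices.
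arXiv:2604.04159, 2026.

\bibitem[Cha00]{Cha00}
M.~Charikar.
Greedy approximation algorithms for finding dense components in a graph.
In \emph{APPROX}, 2000.

\bibitem[CQT22]{CQT22}
C.~Chekuri, K.~Quanrud, and M.~R. Torres.
Densest subgraph: Supermodularity, iterative peeling, and flow.
In \emph{SODA}, 2022.

\bibitem[HLL+26]{HLL26}
Z.~Huang, K.~Lin, Q.~Lou, X.~Xiang, and P.~Yang.
Generalized balls into bins.
arXiv:2608.20924, 2026.

\bibitem[Kel91]{Kel91}
F.~P. Kelly.
Loss networks.
\emph{Annals of Applied Probability}, 1(3):319--378, 1991.

\bibitem[KLM92]{KLM92}
R.~M. Karp, M.~Luby, and F.~Meyer auf der Heide.
Efficient PRAM simulation on a distributed memory machine.
In \emph{STOC}, 1992.

\bibitem[KP06]{KP06}
K.~Kenthapadi and R.~Panigrahy.
Balanced allocation on graphs.
In \emph{SODA}, pages 434--443, 2006.

\bibitem[LLMV20]{LLMV20}
S.~Lattanzi, T.~Lavastida, B.~Moseley, and S.~Vassilvitskii.
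Online scheduling via learned weights.
In \emph{SODA}, 2020.

\bibitem[MB83]{MB83}
D.~W. Matula and L.~L. Beck.
Smallest-last ordering and clustering and graph coloring algorithms.
\emph{Journal of the ACM}, 30(3):417--427, 1983.

\bibitem[Oke26]{Oke26}
O.~Okechukwu.
Sharper bounds for graphical two-choice allocation.
arXiv:2611.01369, 2026.

\bibitem[VBK21]{VBK21}
N.~Veldt, A.~R. Benson, and J.~Kleinberg.
The generalized mean densest subgraph problem.
In \emph{KDD}, 2021. arXiv:2106.00909.

\end{thebibliography}
\end{small}

\appendix

\section{Proofs of the Standard Facts}\label{sec:facts}

\begin{proof}[Proof of Fact~\ref{fact:greedy}]
Assume that $F$ has an edge, and let $M=M^*(F)$. Let $U_j$ be the set of vertices with final load at least $j$. If Greedy assigns an edge to a vertex whose current load is at least $j$, then both endpoints lie in $U_j$. Each vertex of $U_{j+2M}$ receives at least $2M$ such edges, while $U_j$ spans at most $M|U_j|$ edges by~\eqref{eq:density}. Thus $|U_{j+2M}|\le|U_j|/2$. Since $|U_0|=s$, the set $U_{2M(\lfloor\log s\rfloor+1)}$ is empty.
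\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:poisson}]
Part (i) is Markov's inequality applied to $2^Y$, whose mean is $e^\lambda\le2^{2\lambda}$. For (ii), view $Y$ as the number of points in $[0,\lambda]$ of a unit-rate Poisson process. If $Y\ge4m$, then each of the first four blocks of $m$ consecutive interarrival times has total length at most $\lambda$. These four events are independent, and each has probability $\Pr[Y\ge m]$. Part (iii) follows from the identity $j\Pr[Y=j]=\lambda\Pr[Y=j-1]$.
\end{proof}

\end{document}
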